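# THE HEAVY QUARK POTENTIAL AT ORDER 1/m³ FROM WILSON LOOPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present the following results on the quark-antiquark interaction in quenched QCD:

- A recursion that reduces the potential, at any order in $1/m$, to field insertions in the static Wilson loop.
- The complete $1/m^3$ potential at nonzero separation, for unequal masses and arbitrary NRQCD matching coefficients. The best previous result stops at $1/m^2$.
- Checks against the known potential, a solvable model and Lorentz invariance.
- The long-range velocity-dependent $1/m^3$ potential of a vibrating flux tube.

## 1 Introduction

Heavy quarks move slowly in their bound states. Their interaction can therefore be expanded in the inverse masses, and the coefficients of the expansion can be defined nonperturbatively through Wilson loops. This connects the quarkonium spectrum with lattice calculations and with models of confinement.

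The spin-dependent corrections were obtained by Eichten and Feinberg (1981) and Gromes (1984), and the velocity-dependent ones by Barchielli et al. (1988). Brambilla and Vairo (1999) presented the resulting $1/m^2$ potential within nonrelativistic QCD (NRQCD) and evaluated it with a minimal area law. A missing $1/m$ term was found by Brambilla et al. (2001), and Pineda and Vairo (2001) gave the complete result at order $1/m^2$. These potentials have since been studied in perturbation theory (Peset et al. (2016)) and in effective string theory (Pérez-Nadal and Soto (2009), Brambilla et al. (2014)). Those with two field insertions have been extrapolated to the continuum on the lattice (Eichberg and Wagner (2026)). To our knowledge, no Wilson loop expression has been given for the next order.

That order is needed. If the quark momentum $mv$, the inverse distance and $\Lambda_{QCD}$ are comparable, dimensional analysis allows the $1/m^n$ potential to be as large as $mv^{n+1}$. The $1/m^3$ potential then competes with the familiar kinetic correction $-p^4/8m^3$, and the Hamiltonian is incomplete at order $mv^4$ without it. We derive it here.

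We use the wave operator method of Bloch (1958) and des Cloizeaux (1960). An equivalent recursion was given by Pineda and Vairo (2001), who noted that it can be continued to higher orders. Related expansions exist for molecules. Pachucki and Komasa (2009) write the third-order energy shift but retain only its part quadratic in the inverse nuclear mass $1/M$. Mátyus and Teufel (2019) give explicit formulas to third order in $M^{-1/2}$ for large momenta, which do not reach the terms $p^2/M^3$ required here.

The paper is organized as follows. In Sec. 2 we give the Hamiltonian, the assumptions and the relation to Wilson loops. In Sec. 3 we treat all orders in $1/m$. In Sec. 4 we derive the $1/m^3$ potential, and in Sec. 5 we check it. In Sec. 6 we apply it to the flux tube. No derivation relies on the exercises.

## 2 NRQCD and the Static Wilson Loop

### 2.1 The Hamiltonian up to order 1/m³

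We label the quark by $j=1$ and the antiquark by $j=2$, with colour generators $T_1^A=T^A$ and $T_2^A=-(T^A)^T$. We set $\mathbf r=\mathbf x_1-\mathbf x_2$ and

$$\mathbf D_j=\nabla_j-ig\mathbf A^A(\mathbf x_j)T^A_j,\qquad \mathbf E_j=g\mathbf E^A(\mathbf x_j)T_j^A,\qquad \mathbf B_j=g\mathbf B^A(\mathbf x_j)T_j^A .$$

An index $a=(j,i)$ runs over the six coordinates, and $\mu_a=1/m_j$. Indices that are not free are summed. The operator $\partial_a=ip_a$ acts on everything to its right, while a comma denotes the derivative of a function.

We take the NRQCD Lagrangian of Manohar (1997), which is the most general one to order $1/m^3$ up to field redefinitions. As in Pineda and Vairo (2001), we omit light quarks and remove the operator $FD^2F$ by a field redefinition, which only shifts the matching coefficients. Apart from the Yang–Mills term, the chromoelectric field first appears at order $1/m^2$. Replacing it there by the canonical momentum therefore costs $O(1/m^4)$.

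We work at $r>0$. The four-fermion operators then do not contribute, and Gauss's law reduces the Darwin operator $[\mathbf D_j\cdot,\mathbf E_j]$ to a constant. The Hamiltonian is $H=H_0+W$, where $H_0$ is the static Hamiltonian and $W=W_1+W_2+W_3+\dots$, with

$$W_1=-\tfrac12\mu_aD_aD_a-M,\qquad M=\sum_j\frac{c_F^{(j)}}{2m_j}\,\boldsymbol\sigma_j\cdot\mathbf B_j, \tag{1}$$

$$W_2=\{D_a,N_a\}+\Phi,\qquad N_{(j,i)}=-\frac{ic_S^{(j)}}{8m_j^2}(\mathbf E_j\times\boldsymbol\sigma_j)^i, \tag{2}$$

$$W_3=-\sum_j\frac1{8m_j^3}\Big[(\mathbf D^2)^2+D^iO^{ik}D^k+\{D^i,O^i\}+O_A+O_B\Big]_j . \tag{3}$$

Here $\Phi=-\sum_j (d_3^{(j)}/m_j^2)\int d^3x\,gf^{ABC}F^A_{\mu\nu}F^B_{\mu\alpha}F^C_{\nu\alpha}$, with its vacuum value subtracted. Omitting the label $j$, the operators in (3) are

$$
\begin{aligned}
O^{ik}&=2(c_{W1}-c_{W2})\,\delta^{ik}\boldsymbol\sigma\cdot\mathbf B+c_{p'p}(\sigma^iB^k+\sigma^kB^i),\\
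O^i&=ic_M[\mathbf D\times\mathbf B]^i,\\
O_A&=c_{A1}(\mathbf B^2-\mathbf E^2)-\tfrac12c_{A2}\mathbf E^2+c_{A3}{\rm Tr}(\mathbf B^2-\mathbf E^2)-\tfrac12c_{A4}{\rm Tr}\,\mathbf E^2,\\
O_B&=c_{W1}[D^i,[D^i,\boldsymbol\sigma\cdot\mathbf B]]+ic_{B1}\boldsymbol\sigma\cdot(\mathbf B\times\mathbf B-\mathbf E\times\mathbf E)-ic_{B2}\boldsymbol\sigma\cdot(\mathbf E\times\mathbf E).
\end{aligned}
$$

To reach this form we used $\{\mathbf D^2,O\}=2D^iOD^i+[D^i,[D^i,O]]$.

### 2.2 Static states and time reversal

We make the assumptions that also underlie the $1/m^2$ result.

1. At fixed $r>0$, $H_0$ has a ground state $|0\rangle$ of energy $V(r)$. It is smooth in the positions, separated by a gap, nondegenerate apart from the heavy spins, and not orthogonal to the straight string state.
2. The theory is regularized so that the canonical commutators and Gauss's law hold, with $\delta^3(0)=0$ as in dimensional regularization.

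All expansions are formal power series in $1/m$.

We write $\langle\cdots\rangle=\langle0|\cdots|0\rangle$ and define

$$G=H_0-V,\qquad P=|0\rangle\langle0|,\qquad Q=1-P,\qquad R=Q/G .$$

Since $[D_a,H_0]=-E_a$, the fluctuation of the force and its derivative are

$$f_a\equiv-[D_a,G]=E_a+V_{,a},\qquad f_{ca}\equiv[D_c,f_a]=[D_c,E_a]+V_{,ac}.$$

Our kets depend on the positions and may contain spin matrices, so scalar products are spin matrices. We write $|A_{;c}\rangle$ for the covariant derivative of $|A\rangle$. For any matrix or operator, $X^\pm=(X\pm X^\dagger)/2$.

Time reversal is antiunitary. It preserves $H_0$, $D_a$ and $\mathbf E_j$, and reverses $\mathbf B_j$ and $\boldsymbol\sigma_j$. We choose $|0\rangle$ invariant. Then $\langle0|0_{;a}\rangle$ is real, and it is imaginary by normalization, so it vanishes.

The operators $f_a$, $R$, $M$, $N_a$, $\Phi$ and the $O$'s are all invariant. Every expectation value built from them is thus a real combination of $1$, $i\sigma_1^i$, $i\sigma_2^i$ and $\sigma_1^i\sigma_2^k$. This gives a rule that we use repeatedly:

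**(T)** *The Hermitian part of such an expectation value consists of its spin-independent and spin-spin terms. The anti-Hermitian part consists of its terms linear in spin.*

In particular $\langle M\rangle=\langle O^{ik}\rangle=\langle O^i\rangle=\langle O_B\rangle=0$.

Differentiating $G|0\rangle=0$ gives $\langle f_a\rangle=0$ and

$$|a\rangle\equiv|0_{;a}\rangle=Rf_a|0\rangle. \tag{4}$$

Now let $\langle0|A\rangle=0$. Differentiating $GR|A\rangle=|A\rangle$ and $\langle0|R|A\rangle=0$ gives

$$(R|A\rangle)_{;c}=R\big(|A_{;c}\rangle+f_cR|A\rangle\big)-|0\rangle\langle c|R|A\rangle . \tag{5}$$

For example,

$$|ca\rangle\equiv Q|a_{;c}\rangle=R\,(f_cRf_a+f_aRf_c+f_{ca})|0\rangle . \tag{6}$$

By Gauss's law the trace of $f_{ca}$ over the coordinates of one particle is a c-number, so it drops out of (6).

### 2.3 Wilson loop moments

Insert the operators $O_1,\dots,O_k$ in the static Wilson loop, at decreasing Euclidean times with separations $\tau_1,\dots,\tau_{k-1}$. Divide by the loop without insertions and let both time ends go to infinity. The transfer matrix gives

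$$\langle\!\langle O_1\cdots O_k\rangle\!\rangle=\langle O_1e^{-G\tau_1}O_2\cdots e^{-G\tau_{k-1}}O_k\rangle .$$

The connected correlator $\langle\!\langle\cdots\rangle\!\rangle_c$ follows by replacing each $e^{-G\tau}$ with $e^{-G\tau}-P$. It is a polynomial in Wilson loop averages, because each $P$ factorizes the product. Integrating over the separations, we find

$$\langle O_1R^{n_1}O_2\cdots R^{n_{k-1}}O_k\rangle=\prod_{l=1}^{k-1}\int_0^\infty\! d\tau_l\,\frac{\tau_l^{\,n_l-1}}{(n_l-1)!}\;\langle\!\langle O_1\cdots O_k\rangle\!\rangle_c . \tag{7}$$

We call these gauge-invariant quantities *moments*. The inserted fields are the Hermitian ones, so $\mathbf E$ differs from the Euclidean field by the usual factor of $i$.

**Exercise 2.1** Show that $\langle f_aR^nf_b\rangle$ is a real, symmetric and positive semidefinite matrix.

## 3 The Heavy Quark Interaction to All Orders

### 3.1 The recursion

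Let $\iota$ map a two-particle Pauli wave function $\varphi$ to $|0\rangle\varphi$. We look for $\Omega=\iota+\chi$, with $P\chi=0$, whose range is invariant under $H$. Projecting $H\Omega=\Omega h_B$ with $\iota^\dagger$ gives $h_B=V+\iota^\dagger W\Omega$. Projecting with $Q$ then gives

$$G\chi+[V,\chi]=-QW\Omega+\chi\,\iota^\dagger W\Omega . \tag{8}$$

At order $1/m^n$ the right-hand side is a differential operator $\rho_n$ that involves only $\chi_1,\dots,\chi_{n-1}$. The solution is

$$\chi_n=\sum_{k\ge0}(-1)^kR^{k+1}\,{\rm ad}_V^k\,\rho_n,\qquad {\rm ad}_V=[V,\cdot\,]. \tag{9}$$

The sum terminates because ${\rm ad}_V$ lowers the order of a differential operator.

With $\nu=\chi^\dagger\chi$, the map $\Omega(1+\nu)^{-1/2}$ is an isometry onto the invariant subspace. The Hermitian two-particle Hamiltonian is therefore

$$h=(1+\nu)^{-1/2}\,\Omega^\dagger H\Omega\,(1+\nu)^{-1/2}. \tag{10}$$

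Consider finite sums of strings of insertions and $R$'s acting on $|0\rangle$, with coefficients polynomial in moments, spin matrices and derivatives of $V$. This class of kets is closed under $Q$, $R$ and insertions. By (4) and (5) it is also closed under covariant derivatives. By induction it contains the coefficients of every $\chi_n$. Scalar products of such kets, and their derivatives, are polynomials in moments.

*Hence at each order in $1/m$ the potential is a differential operator whose coefficients are finite combinations of the Wilson loop moments (7) and derivatives of the static potential.*

### 3.2 The first-order state is enough

Set $w_n=\iota^\dagger W_n\iota$ and $C_n=QW_n\iota$. From $D_a\iota=|0\rangle\partial_a+|a\rangle$ we get

$$w_1=\tfrac12\mu_ap_ap_a+V^{(1)},\qquad V^{(1)}=\tfrac12\mu_a\langle f_aR^2f_a\rangle,$$

$$C_1=-\mu_a|a\rangle\partial_a-|s\rangle,\qquad C_2=|q_a\rangle\partial_a+|q\rangle,$$

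where

$$
\begin{aligned}
|s\rangle&=\tfrac12\mu_a|aa\rangle+M|0\rangle=(\mu_aRf_aRf_a+M)|0\rangle,\\
|q_a\rangle&=2QN_a|0\rangle,\\
|q\rangle&=Q\big(2N_aRf_a+[D_a,N_a]+\Phi\big)|0\rangle .
\end{aligned} \tag{11}
$$

Equation (9) with $\rho_1=-C_1$ yields $\chi_1=|u_a\rangle\partial_a+|u\rangle$, with

$$|u_a\rangle=\mu_aR^2f_a|0\rangle,\qquad |u\rangle=R\big(|s\rangle+V_{,a}|u_a\rangle\big). \tag{12}$$

We also need the derivatives of these kets. They follow from (5):

$$
\begin{aligned}
|u_{a;c}\rangle={}&\mu_aR\big(|ca\rangle+f_cR|a\rangle\big)-|0\rangle\langle c|u_a\rangle,\\
|u_{;c}\rangle={}&R\big(|s_{;c}\rangle+V_{,ac}|u_a\rangle+V_{,a}|u_{a;c}\rangle+f_c|u\rangle\big)-|0\rangle\langle c|u\rangle,\\
Q|s_{;c}\rangle={}&\mu_aR\big(f_cRf_a|a\rangle+f_a|ca\rangle+f_{ca}|a\rangle-f_a|0\rangle\langle c|a\rangle-|c\rangle\langle f_aRf_a\rangle\big)\\
&+Q\big([D_c,M]|0\rangle+M|c\rangle\big).
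\end{aligned} \tag{13}
$$

Since $\nu=O(1/m^2)$, Eq. (10) reads

$$h=V+w+2(\chi^\dagger C)^++\chi^\dagger(G+V+W)\chi-\tfrac12\{\nu,V+w_1\}+O(1/m^4),$$

with $w=\sum w_n$ and $C=\sum C_n$. We now use the first order of (8), which is $(G+V)\chi_1=\chi_1V-C_1$. The second-order potential becomes

$$V^{(2)}=w_2+(\chi_1^\dagger C_1)^+ . \tag{14}$$

The third-order terms that contain $\chi_2$ become

$$2(\chi_2^\dagger\chi_1V)^+-\tfrac12\{\chi_1^\dagger\chi_2+\chi_2^\dagger\chi_1,V\}=[V,\mathcal A],\qquad \mathcal A=(\chi_1^\dagger\chi_2)^- .$$

The unitary transformation $h\to e^{\mathcal A}he^{-\mathcal A}$ removes them and leaves the lower orders unchanged. This is the operator version of the familiar rule that a first-order state determines the third-order energy. We adopt this convention and write $\chi$ for $\chi_1$ from now on. Then

$$V^{(3)}-\sum_j\frac{\mathbf p_j^4}{8m_j^3}=w_3+2(\chi^\dagger C_2)^++\chi^\dagger W_1\chi-\tfrac12\{\nu,w_1\}. \tag{15}$$

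## 4 The 1/m³ Potential

### 4.1 Ordering of the momenta

For $K_{ab}^\dagger=K_{ba}$ and $X^\dagger=X$, define

$$[K,Z,X]=-\partial_aK_{ab}\partial_b-\partial_aZ_a+Z_a^\dagger\partial_a+X .$$

If $A=|A_a\rangle\partial_a+|A_0\rangle$ and $B=|B_a\rangle\partial_a+|B_0\rangle$, then

$$2(A^\dagger B)^+=\big[\langle A_a|B_b\rangle+\langle B_a|A_b\rangle,\ \langle A_a|B_0\rangle+\langle B_a|A_0\rangle,\ 2\langle A_0|B_0\rangle^+\big]. \tag{16}$$

For any antisymmetric $\Gamma_{ab}$ we have

$$-\partial_a\Gamma_{ab}\partial_b=\tfrac12\{\partial_a,\Gamma_{ab,b}\}. \tag{17}$$

Since $K^+_{ab}$ is symmetric and $K^-_{ab}$ is antisymmetric, it follows that

$$[K,Z,X]=p_aK^+_{ab}p_b+i\{p_a,\tfrac12K^-_{ab,b}-Z_a^-\}+X-Z^+_{a,a}. \tag{18}$$

### 4.2 The iteration of the 1/m operators

The last two terms of (15) each contain four momenta, and we must exhibit their cancellation. Write $D_c\chi=\chi_{;c}+\chi\partial_c$, with $\chi_{;c}=|u_{a;c}\rangle\partial_a+|u_{;c}\rangle$. Define $\mathcal J_c=(\chi^\dagger\chi_{;c})^-$, so that $\chi^\dagger\chi_{;c}=\frac12[\partial_c,\nu]+\mathcal J_c$. At fixed $c$,

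$$
\begin{aligned}
-\chi^\dagger D_c^2\chi&=\chi_{;c}^\dagger\chi_{;c}+\chi_{;c}^\dagger\chi\,\partial_c-\partial_c\,\chi^\dagger\chi_{;c}-\partial_c\nu\partial_c\\
&=\chi_{;c}^\dagger\chi_{;c}-\{\partial_c,\mathcal J_c\}-\tfrac12[\partial_c,[\partial_c,\nu]]-\partial_c\nu\partial_c .
\end{aligned}
$$

The last two terms add up to $\frac12\{\nu,p_c^2\}$, and so cancel against the kinetic part of $w_1$ in (15). For the rest of $w_1$ we use $\chi V^{(1)}=V^{(1)}\chi+|u_b\rangle V^{(1)}_{,b}$. Therefore

$$
\begin{aligned}
\chi^\dagger W_1\chi-\tfrac12\{\nu,w_1\}={}&\tfrac12\mu_c\chi_{;c}^\dagger\chi_{;c}-\chi^\dagger(M+V^{(1)})\chi\\
&-\big(\chi^\dagger|u_b\rangle V^{(1)}_{,b}\big)^+-\tfrac12\mu_c\{\partial_c,\mathcal J_c\}.
\end{aligned} \tag{19}
$$

We introduce two forms on kets:

$$
\begin{aligned}
\mathcal W(A,B)&=\tfrac12\mu_c\langle A_{;c}|B_{;c}\rangle-\langle A|(M+V^{(1)})|B\rangle,\\
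J_c(A,B)&=\tfrac12\big(\langle A|B_{;c}\rangle-\langle A_{;c}|B\rangle\big).
\end{aligned} \tag{20}
$$

The first line of (19) is $[\mathcal W(u_a,u_b),\mathcal W(u_a,u),\mathcal W(u,u)]$. The next term is covered by (16). For the last term we have

$$\mathcal J_c=-\partial_aJ_c(u_a,u_b)\partial_b-\partial_aJ_c(u_a,u)-J_c(u_a,u)^\dagger\partial_a+J_c(u,u).$$

The coefficient $J_c(u_a,u_b)$ is spin independent, hence real, hence antisymmetric in $a,b$. Equation (17) then gives $\mathcal J_c=\{\partial_a,\alpha_{ac}\}+\beta_c$, with

$$
\begin{aligned}
\alpha_{ac}&=\tfrac12\big[J_c(u_a,u_b)\big]_{,b}-J_c(u_a,u)^+,\\
\beta_c&=J_c(u,u)-\big[J_c(u_a,u)^-\big]_{,a}.
\end{aligned} \tag{21}
$$

Thus the terms with three momenta cancel as well. Finally, the identity $\{\partial_c,\{\partial_a,\alpha\}\}=2\partial_c\alpha\partial_a+2\partial_a\alpha\partial_c+\alpha_{,ac}$ gives

$$-\tfrac12\mu_c\{\partial_c,\mathcal J_c\}=p_a(\mu_b\alpha_{ab}+\mu_a\alpha_{ba})p_b-\tfrac i2\mu_c\{p_c,\beta_c\}-\tfrac12\mu_c\alpha_{ac,ac}. \tag{22}$$

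### 4.3 The 1/m³ operators

We fix the particle $j$ and let $i,k$ run over its three coordinates. Define

$$\kappa=\langle f_iR^2f_i\rangle,\qquad |d\rangle=|ii\rangle=2Rf_iRf_i|0\rangle .$$

Then $\mathbf D^2\iota=-|0\rangle(\mathbf p^2+\kappa)+2|i\rangle\partial_i+|d\rangle$. Multiplying by the adjoint, we get

$$\iota^\dagger(\mathbf D^2)^2\iota=\mathbf p^4+\big[\,2\kappa\delta^{ik}+4\langle i|k\rangle,\ \ 2\langle i|d\rangle,\ \ \kappa^2-\kappa_{,ii}+\langle d|d\rangle\,\big].$$

For the next two operators of (3) we use $\iota^\dagger D^i=\partial_i\langle0|-\langle i|$:

$$
\begin{aligned}
\iota^\dagger D^iO^{ik}D^k\iota&=\partial_i\langle O^{ik}\rangle\partial_k+\partial_i\langle0|O^{ik}|k\rangle-\langle i|O^{ik}|0\rangle\partial_k-\langle i|O^{ik}|k\rangle,\\
\iota^\dagger\{D^i,O^i\}\iota&=\{\partial_i,\langle O^i\rangle\}+\langle0|O^i|i\rangle-\langle i|O^i|0\rangle .
\end{aligned}
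$$

In the first line, the first and last terms vanish by (T). The second line equals $2\langle0|O^i|i\rangle$, because $O^i$ is anti-Hermitian and spin independent. Hence $w_3=-\sum_j\mathbf p_j^4/8m_j^3+[\hat K,\hat Z,\hat X]$, with

$$
\begin{aligned}
\hat K_{(j,i)(j',k)}&=-\frac{\delta_{jj'}}{4m_j^3}\Big(\kappa\,\delta^{ik}+2\langle f_iR^2f_k\rangle\Big)_j,\\
\hat Z_{(j,i)}&=\frac1{8m_j^3}\Big(\langle O^{ik}Rf_k\rangle-4\langle f_iR^2f_kRf_k\rangle\Big)_j,\\
\hat X&=-\sum_j\frac1{8m_j^3}\Big(\kappa^2-\kappa_{,ii}+4\langle f_iRf_iR^2f_kRf_k\rangle+2\langle O^iRf_i\rangle+\langle O_A\rangle\Big)_j .
\end{aligned} \tag{23}
$$

### 4.4 The result

Applying (16) to $2(\chi^\dagger C_2)^+$, we collect all the terms of $V^{(3)}$ other than (22) into $[K,Z,X]$, where

$$
\begin{aligned}
K_{ab}&=\mathcal W(u_a,u_b)+\langle u_a|q_b\rangle+\langle q_a|u_b\rangle+\hat K_{ab},\\
Z_a&=\mathcal W(u_a,u)+\langle u_a|q\rangle+\langle q_a|u\rangle-\tfrac12\langle u_a|u_b\rangle V^{(1)}_{,b}+\hat Z_a,\\
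X&=\mathcal W(u,u)+2\langle u|q\rangle^+-\langle u|u_b\rangle^+V^{(1)}_{,b}+\hat X .
\end{aligned} \tag{24}
$$

Equations (18) and (22) now give the main result. *Under the assumptions of Sec. 2.2, the complete $1/m^3$ quark-antiquark potential of quenched QCD at $r>0$ is*

$$
\boxed{
\begin{aligned}
V^{(3)}&=p_a\,\mathcal S_{ab}\,p_b+\{p_a,\mathcal L_a\}+\mathcal U,\\[2pt]
\mathcal S_{ab}&=K^+_{ab}+\mu_b\alpha_{ab}+\mu_a\alpha_{ba},\\
\mathcal L_a&=i\big(\tfrac12K^-_{ab,b}-Z_a^--\tfrac12\mu_a\beta_a\big),\\
\mathcal U&=X-Z^+_{a,a}-\tfrac12\mu_c\alpha_{ac,ac}.
\end{aligned}} \tag{25}
$$

All the kets are listed in (4), (6) and (11)–(13). Each scalar product is thus a definite combination of the Wilson loop integrals (7). For instance,

$$\langle u_a|u_b\rangle=\frac{\mu_a\mu_b}{6}\int_0^\infty d\tau\,\tau^3\langle\!\langle E_a(\tau)E_b(0)\rangle\!\rangle_c ,$$

and the first term of $\langle u_{a;c}|u_{b;c}\rangle$ is

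$$\mu_a\mu_b\langle f_aRf_cR^4f_cRf_b\rangle=\frac{\mu_a\mu_b}6\int_0^\infty d\tau_1d\tau_2d\tau_3\,\tau_2^3\,\langle\!\langle f_af_cf_cf_b\rangle\!\rangle_c .$$

Equation (25) has three consequences.

1. *No new operator structure appears at order $1/m^3$.* The matrices $K_{ab}$ and $J_c(u_a,u)$ are at most linear in spin. By (T), $\mathcal S$ is then spin independent, $\mathcal L$ is linear in spin, and $\mathcal U$ contains only spin-independent and spin-spin terms. Rotations and parity leave $\delta^{ik}$ and $\hat r^i\hat r^k$ in $\mathcal S$, the vectors $\mathbf r\times\boldsymbol\sigma_j$ in $\mathcal L$, and the central, spin-spin and tensor terms in $\mathcal U$. These are the structures of the $1/m^2$ potential.

2. *Few matching coefficients enter.* The velocity-dependent potential $\mathcal S$ contains none. The coefficients $c_{B1}$ and $c_{B2}$ drop out, while $c_M$, $c_{A1},\dots,c_{A4}$ and $d_3$ enter only the central term. Reparametrization invariance gives $c_S=2c_F-1$, $c_{W1}-c_{W2}=1$ and $c_{p'p}=c_F-1$ (Manohar (1997)). The whole spin-dependent potential therefore involves only $c_F^{(1)}$ and $c_F^{(2)}$.

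3. *Four insertions suffice for all the velocity-dependent and spin-dependent terms.* This follows by counting fields in (11)–(13) and using (T). The central term needs up to six.

**Exercise 4.1** Write $\langle u_a|M|u_b\rangle$ as a double Wilson loop integral and show that it is antisymmetric in $a,b$.

## 5 Three Checks

### 5.1 The 1/m² potential

Applying (16) and (18) to (14), we obtain the form (25) with

$$
\begin{aligned}
\mathcal S^{(2)}_{ab}&=-\mu_a\mu_b\langle f_aR^3f_b\rangle,\qquad \mathcal L^{(2)}_a=i\langle N_a\rangle+i\langle u_a|M|0\rangle,\\
\mathcal U^{(2)}&=\langle\Phi\rangle-\langle u|s\rangle^++\big(\langle u_a|s\rangle^++\tfrac12\langle u_a|u_b\rangle V_{,b}\big)_{,a}.
\end{aligned}
$$

Substituting $f_a=E_a+V_{,a}$, the $1/m_1^2$ part reproduces Eq. (21) of Pineda and Vairo (2001) for the ground state, once Gauss's law is used there. The agreement includes the terms that contain the static force.

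### 5.2 A solvable model

Take a heavy particle on a line, with $\mu=1/m$, coupled to one oscillator:

$$H=\tfrac12\mu p^2+\tfrac12\epsilon x^2+\tfrac12\big(p_y^2+(y-x)^2-1\big)-\mu\gamma\sigma_zp_y .$$

Here $V=\epsilon x^2/2$, $M=\mu\gamma\sigma_zp_y$, $V^{(1)}=\mu/4$ and $W_2=W_3=0$. The derivative acts on the oscillator states $|n)$ as $(b^\dagger-b)/\sqrt2$. Equation (12) gives

$$|u_x\rangle=\frac{\mu}{\sqrt2}\,|1),\qquad |u\rangle=\frac{\sqrt2\,\mu}{8}\,|2)+(\epsilon x+i\gamma\sigma_z)|u_x\rangle .$$

From (21) and (24) we find

$$\alpha=\frac{\mu^2}8(1-2\epsilon),\qquad \beta=2i\gamma\sigma_z\alpha,\qquad K=\frac{\mu^3}4,\qquad Z=\frac{\mu^3}8(2\epsilon x+3i\gamma\sigma_z),$$

$$X=\mu^3\Big(\frac1{32}-\frac\epsilon8+\frac{\epsilon^2}4+\frac{\epsilon^2x^2}4+\frac{\gamma^2}2\Big).$$

Hence

$$V^{(3)}=\mu^3\Big[\frac{1-\epsilon}2p^2+\Big(1-\frac\epsilon2\Big)\gamma\sigma_zp+\frac1{32}-\frac{3\epsilon}8+\frac{\epsilon^2}4+\frac{\epsilon^2x^2}4+\frac{\gamma^2}2\Big]. \tag{26}$$

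For $\epsilon=0$ the exact energy at total momentum $p$ is

$$\frac{(p-\mu\gamma\sigma_z)^2}{2(m+1)}-\frac{\mu^2\gamma^2}2+\frac{\sqrt{1+\mu}-1}2 .$$

Its $\mu^3$ term equals (26).

For $\gamma=0$ the exact frequencies solve $\omega^4-(1+\mu+\mu\epsilon)\omega^2+\mu\epsilon=0$. The slow one is $\omega_-^2=\epsilon[\mu-\mu^2+\mu^3(1-\epsilon)]+O(\mu^4)$, in agreement with the coefficient of $p^2$ in (26). The zero-point energy $(\omega_+-1)/2$ of the fast one has third-order term $\mu^3(1/32-3\epsilon/8+\epsilon^2/4)$, which is the constant in (26).

### 5.3 Lorentz invariance

This check tests the $(\mathbf D^2)^2$ term in the interacting theory. Apply (25) to a single spinless heavy particle with a spinless light cloud. We use the first form of $|s\rangle$ in (11), which does not rely on Gauss's law. Now $V$ and all moments are constants, and the kinetic mass must equal the rest mass $m+V+V^{(1)}+\dots$

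Let $Y_a$ be the first moment of the static energy density about the source. It generates boosts of the light fields. On translation-invariant kets the field momentum is $iD_a$, and

$$[H_0,Y_a]=D_a,\qquad [Y_a,D_b]=\delta_{ab}H_0,\qquad\langle Y_a\rangle=0 .$$

These relations imply

$$|u_a\rangle=\mu Y_a|0\rangle,\qquad 2\langle a|R|b\rangle=V\delta_{ab},\qquad R(D_aY_b+D_bY_a)|0\rangle=QY_aY_b|0\rangle .$$

With $|u\rangle=\frac12\mu R\mathbf D^2|0\rangle$ and $\alpha_{ab}=\langle u_{a;b}|u\rangle$, we find

$$
\begin{aligned}
\mathcal W(u_a,u_b)&=-\tfrac12\mu^3\big(\langle Y_a\mathbf D^2Y_b\rangle+\kappa\langle Y_aY_b\rangle\big),\\
\mu(\alpha_{ab}+\alpha_{ba})&=\tfrac12\mu^3\big(\langle Y_aY_b\mathbf D^2\rangle+\kappa\langle Y_aY_b\rangle\big).
\end{aligned}
$$

Their sum is $\frac12\mu^3\langle Y_a\{H_0,D_b\}\rangle=\frac12\mu^3(\langle a|b\rangle+V^2\delta_{ab})$. Adding $\hat K_{ab}$ cancels $\langle a|b\rangle$ and leaves

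$$\mathcal S_{ab}=\tfrac12\big(\mu^3V^2-\mu^2V^{(1)}\big)\delta_{ab}.$$

This is the third-order term of $\delta_{ab}/[2(m+V+V^{(1)})]$, as required.

**Exercise 5.1** Take $W=\mu p^2/2$ and a two-level system with constant energies and $|0\rangle=(\cos kx,\sin kx)$. Show that $V^{(3)}=0$, and compare with the exact spectrum.

## 6 The Flux Tube at Order 1/m³

Unlike the previous sections, this one is model dependent. We describe the gluons at $\sqrt\sigma\,r\gg1$ by a string of tension $\sigma$, with transverse oscillators $\mathbf b_n$ of frequency $\omega_n=n\pi/r$. We assume that the force on each quark has modulus $\sigma$ and is tangent to the string. Then

$$\mathbf f_{j\perp}=\sum_n\omega_ng_{jn}(\mathbf b_n+\mathbf b_n^\dagger),\qquad \hat{\mathbf r}\cdot\mathbf f_j=(-1)^{j+1}\,\frac{:\!\mathbf f_{j\perp}^2\!:}{2\sigma},$$

where $g_{jn}=\eta_{jn}\sqrt{\sigma/n\pi}$, $\eta_{1n}=1$ and $\eta_{2n}=(-1)^{n+1}$. The transverse mapping is that of Kogut and Parisi (1981) and Pérez-Nadal and Soto (2009).

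The counting is $R\sim r$, $f_\perp\sim\sqrt\sigma/r$, $\hat{\mathbf r}\cdot\mathbf f\sim1/r^2$ and $V_{,a}\sim\sigma$. A transverse derivative acts on kets as $\sum_ng_{jn}(\mathbf b_n^\dagger-\mathbf b_n)\sim\sqrt\sigma$. Longitudinal derivatives, and derivatives of functions, count as $1/r$. The leading part of $\mathcal S$ is therefore transverse and of order $\sigma^2r^2/m^3$. At this order $\hat K$ is negligible and $\alpha_{ab}=\langle u_{a;b}|u\rangle$.

Dropping spin, Eq. (12) becomes

$$|\mathbf u_{j\perp}\rangle=\mu_j\sum_n\frac{g_{jn}}{\omega_n}\mathbf b_n^\dagger|0\rangle,$$

$$|u\rangle=\frac12\sum_{k=1}^2\mu_k\sum_{n,l}g_{kn}g_{kl}\Big[\frac1{\omega_n+\omega_l}+\frac{\omega_n\omega_l}{(\omega_n+\omega_l)^3}\Big]\mathbf b_n^\dagger\cdot\mathbf b_l^\dagger|0\rangle .$$

The second term in the bracket comes from the static force.

We now apply Wick's theorem. In $\mathcal W$ the divergent contraction $\sum_ng_{kn}^2$ cancels against $V^{(1)}$. All remaining terms carry the factor $\mu_j\mu_{j'}\mu_k\,g_{jn}g_{kn}g_{j'l}g_{kl}$. Its weight is $1/\omega_n\omega_l$ in $\mathcal W$, and $1/\omega_n\omega_l+1/(\omega_n+\omega_l)^2$ in the sum of the two $\alpha$ terms. The coefficient of the transverse projector is thus

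$$\mathcal S^\perp_{jj'}=\frac{\sigma^2r^2}{\pi^4m_jm_{j'}}\sum_{k=1}^2\frac1{m_k}\sum_{n,l\ge1}\eta_{jn}\eta_{kn}\eta_{j'l}\eta_{kl}\Big[\frac2{n^2l^2}+\frac1{nl(n+l)^2}\Big]. \tag{27}$$

For equal masses in the centre of mass frame we need $\mathcal S^\perp_{11}+\mathcal S^\perp_{22}-2\mathcal S^\perp_{12}$. Only even $n$ and $l$ survive, with weight 8. We use $\sum n^{-2}=\pi^2/6$ and Euler's sum $\sum[nl(n+l)^2]^{-1}=\pi^4/180$. Including $\mathcal S^{(2)}$, the long-range velocity-dependent potential is

$$V_{\rm VD}^{\rm LR}=-\frac{\sigma\,\mathbf L^2}{6m^2r}+\Big(\frac1{36}+\frac1{360}\Big)\frac{\sigma^2\mathbf L^2}{m^3}. \tag{28}$$

The first term is the minimal area result given in Brambilla and Vairo (1999). The coefficient $1/36$ also follows from the moment of inertia of a rigid flux tube, whose transverse kinetic energy is $\mathbf p_\perp^2/(m+\sigma r/6)$. This is a further check of (25). The coefficient $1/360$ multiplies a term proportional to the static force, and so depends on the unitary convention of Sec. 3.2.

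## 7 Summary

We have extended the Wilson loop representation of the heavy quark potential from order $1/m^2$ to order $1/m^3$. Equation (25) includes every NRQCD operator that contributes at $r>0$ in the quenched theory. It introduces no new operator structure, its velocity-dependent part is free of matching coefficients, and its spin-dependent part involves only $c_F$. When the quark momentum is of order $\Lambda_{QCD}$, it completes the potential at $r>0$ through order $mv^4$.

We have not treated light quarks or terms supported at $r=0$, which include the local terms nonanalytic in $1/m$ of Brambilla et al. (2004). The moments are regularized quantities, and we have not studied their renormalization. Their lattice evaluation will require loops with three or more insertions, which Eichberg and Wagner (2026) describe as very difficult. In the meantime, Eq. (25) can be evaluated in any model that supplies the Wilson loop correlators.
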